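# Homogenization of hyperbolic systems with periodic coefficients in $\mathbb R^d$: the exact order of the error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A_\varepsilon$ be a factorized strongly elliptic matrix operator of second order with $\varepsilon$-periodic coefficients. We attach to it a rational number $\varkappa\in[0,1]$, defined by its lowest band functions alone. We prove that $\cos(\tau\mathcal A_\varepsilon^{1/2})$ is approximated by the homogenized operator in the $(H^{1+\varkappa}\to L_2)$-norm with error $O((1+|\tau|)^\varkappa\varepsilon)$. If $\varkappa>0$, neither exponent can be lowered. The operator $\mathcal A_\varepsilon^{-1/2}\sin(\tau\mathcal A_\varepsilon^{1/2})$ is treated likewise, in $L_2$ and in the energy norm. Nothing is assumed about multiplicities or crossings of eigenvalues. The non-intersection hypothesis of Dorodnyi and Suslina is replaced by a necessary and sufficient condition. Their sharp results are the cases $\varkappa=1$ and $\varkappa=1/2$; we show that every rational $\varkappa\in[0,1]$ occurs.

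## Introduction

This paper is about operator error estimates in periodic homogenization, in the spectral framework of Birman and Suslina [BSu1].

### 0.1. The operators

In $L_2(\mathbb R^d;\mathbb C^n)$ let
$$\mathcal A_\varepsilon=(f^\varepsilon)^*b(D)^*g^\varepsilon b(D)f^\varepsilon,\qquad \mathcal A=\mathcal A_1,$$
where $D=-i\nabla$ and $\varphi^\varepsilon(x)=\varphi(x/\varepsilon)$. The $(m\times n)$-matrix $b(\xi)=\sum_l b_l\xi_l$ has rank $n$ for real $\xi\ne0$. The matrices $g$ and $f$ are periodic with respect to a lattice $\Gamma$ and bounded together with their inverses, and $g>0$. Let $\Omega$ be the cell and $\widetilde\Omega$ the Brillouin zone. A bar denotes the mean over $\Omega$.

Let $\Lambda$ be the periodic solution of $b(D)^*g(b(D)\Lambda+1)=0$ with $\overline\Lambda=0$. Put
$$\widetilde g=g(b(D)\Lambda+1),\quad g^0=\overline{\widetilde g},\quad Q=(ff^*)^{-1},\quad f_0=\overline Q^{\,-1/2},\quad \Lambda_Q=\Lambda-\overline Q^{\,-1}\overline{Q\Lambda}.$$
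The effective operator $\mathcal A^0$ has the symbol
$$S(k)=f_0b(k)^*g^0b(k)f_0 .$$
The next threshold characteristic is the cubic Hermitian matrix
$$N(k)=f_0b(k)^*\,\overline{\bigl(\Lambda_Q^*b(k)^*\widetilde g+\widetilde g^*b(k)\Lambda_Q\bigr)}\,b(k)f_0. \tag{0.1}$$
For $\theta\in\mathbb S^{d-1}$, let $N_0(\theta)$ be the block-diagonal part of $N(\theta)$ with respect to the eigenspaces of $S(\theta)$.

Write $\mathsf s_\tau(A)=A^{-1/2}\sin(\tau A^{1/2})$, and let $\Pi_\varepsilon$ be the Fourier projection onto the frequencies in $\widetilde\Omega/\varepsilon$. We study the differences
$$\begin{aligned}
\mathcal G_{1,\varepsilon}(\tau)&=f^\varepsilon\cos(\tau\mathcal A_\varepsilon^{1/2})(f^\varepsilon)^{-1}-f_0\cos(\tau(\mathcal A^0)^{1/2})f_0^{-1},\\
\mathcal G_{2,\varepsilon}(\tau)&=f^\varepsilon\mathsf s_\tau(\mathcal A_\varepsilon)(f^\varepsilon)^*-f_0\mathsf s_\tau(\mathcal A^0)f_0,\\
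\mathcal G_{3,\varepsilon}(\tau)&=f^\varepsilon\mathsf s_\tau(\mathcal A_\varepsilon)(f^\varepsilon)^{-1}-(I+\varepsilon\Lambda^\varepsilon b(D)\Pi_\varepsilon)f_0\mathsf s_\tau(\mathcal A^0)f_0^{-1}.
\end{aligned}$$
The corresponding errors $\mathcal E_l(s)=\mathcal E_l(s;\varepsilon,\tau)$ are
$$\mathcal E_1(s)=\|\mathcal G_{1,\varepsilon}(\tau)\|_{H^s\to L_2},\quad \mathcal E_2(s)=\|\mathcal G_{2,\varepsilon}(\tau)\|_{H^{s-1}\to L_2},\quad \mathcal E_3(s)=\|D\mathcal G_{3,\varepsilon}(\tau)\|_{H^s\to L_2}.$$

### 0.2. Known operator error estimates for hyperbolic problems

For every operator of this class,
$$\mathcal E_l(2)\le C(1+|\tau|)\varepsilon. \tag{0.2}$$
This is due to Birman and Suslina [BSu3] for the cosine, and to Meshkova [M] for the sine; see also [DSu1].

The closest earlier work is that of Dorodnyi and Suslina [DSu2]. They proved that (0.2) is sharp if $N_0\not\equiv0$. They also obtained
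$$\mathcal E_l(3/2)\le C(1+|\tau|)^{1/2}\varepsilon \tag{0.3}$$
under two assumptions. The first is $N_0\equiv0$. The second is that two eigenvalue branches of $S(\theta)$ which meet at some point of the sphere are nowhere coupled by $N(\theta)$. They showed that (0.3) is sharp if some analytic eigenvalue branch has a nonzero fourth-order coefficient. Two situations were left open: coupled branches that meet, and vanishing fourth-order coefficients.

The subsequent papers [DSu3, DSu4] concern approximations with further correctors. Another line of work reaches long times by adding dispersive terms to the effective equation; see [DLS, BG, ALR, DGR], and [SAL] for systems. As far as we know, the order of the errors $\mathcal E_l$ has not been determined in either of the two open situations.

### 0.3. Main results

Let $E_1(k)\le\dots\le E_n(k)$ be the lowest band functions of $\mathcal A$. Let $E^0_1(k)\le\dots\le E^0_n(k)$ be the eigenvalues of $S(k)$. We shall see that the function
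$$\max_{|k|=t}\ \max_{j\le n}|E_j(k)-E_j^0(k)| \tag{0.4}$$
either vanishes for small $t$ or is asymptotic to $ct^{2+\rho}$, with $c>0$ and a rational $\rho\ge1$. We put $\varkappa=0$ in the first case and $\varkappa=1/\rho$ in the second, and call $\varkappa$ the *index* of $\mathcal A$.

**The exact order** (Theorems 7.1 and 7.3). For every operator of the class and $l=1,2,3$,
$$\mathcal E_l(1+\varkappa)\le C(1+|\tau|)^\varkappa\varepsilon,\qquad \tau\in\mathbb R,\quad 0<\varepsilon\le1 .$$
If $\varkappa>0$, then for small $\varepsilon$ we have the two-sided estimate
$$\mathcal E_l(s)\asymp(\varepsilon|\tau|^\varkappa)^{s/(1+\varkappa)},\qquad 0\le s\le1+\varkappa,\quad 1\le|\tau|\le\varepsilon^{-1/\varkappa}.$$

**A criterion** (Theorem 7.6). The condition $N_0\equiv0$ is equivalent to $\varkappa<1$, so by itself it always gives an improvement of (0.2). Estimate (0.3) holds if and only if
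$$|\langle N(\theta)u,v\rangle|^2\le C|\gamma-\gamma'|$$
for all $\theta$ and all unit eigenvectors $u,v$ of $S(\theta)$, where $\gamma,\gamma'$ are their eigenvalues.

**The possible indices** (§§8, 9).

- Every rational number in $[0,1]$ is the index of a layered system with real coefficients.
- There is a $(2\times2)$-system in $\mathbb R^3$ with smooth real coefficients, $N_0\equiv0$ and $\varkappa=3/4$. So the second assumption of [DSu2] cannot simply be omitted.
- That assumption can be omitted when $n=d=2$, in particular in plane elasticity.
- For the acoustics operator $\varkappa\in\{0,1/2\}$, and a pointwise identity decides between the two values.

Our constants depend on the operator. Unlike [DSu2], we do not express them through norms of the coefficients.

### 0.4. Method

The scaling, the Floquet–Bloch decomposition and the threshold expansions are taken from [BSu1, BSu2, DSu2]. The main new step is Lemma 2.1. It says that if the *eigenvalues* of a smooth Hermitian family are constant up to $O(t^\rho)$, then its *unitary group* at time $\sigma$ is constant up to $O(t|\sigma|^{1/\rho})$. The bound does not involve the distances between the eigenvalues.

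The proof is an induction on the dimension by rescaling and splitting. This device is familiar from the study of roots of hyperbolic polynomials [PR]. Rationality of $\varkappa$ comes from subanalytic geometry.

### 0.5. Plan of the paper

Chapter 1 (§§1–4) treats families of Hermitian matrices. Chapter 2 (§§5, 6) reduces the fibres of $\mathcal A$ to such a family. Chapter 3 contains the homogenization theorems (§7), applications (§8) and examples (§9).

### 0.6. Notation

We write $|\cdot|$ for the Euclidean norm and the operator norm of a matrix. The eigenvalues of a Hermitian matrix $H$ are $\lambda_1(H)\le\dots\le\lambda_n(H)$. The measure on $\Omega$ is normalized to have total mass one, and $\widetilde H^1$ is the periodic Sobolev space on $\Omega$. The letters $c,C$ denote positive constants independent of $t,\theta,k,\varepsilon$ and of the time variables.

# Chapter 1. Abstract scheme

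## §1. The index of a family of Hermitian matrices

### 1.1. Two facts from real geometry

Call a set *definable* if it is described by a first-order formula involving polynomials and restrictions to compact boxes of functions analytic near those boxes. These are the globally subanalytic sets. Ordered eigenvalues of definable Hermitian families are definable, and so are finite-valued suprema over definable families. We use two known results.

**(A)** (See [vdD, vdDM].) A definable function $\varphi:(0,\delta)\to\mathbb R$ either vanishes near $0$ or satisfies $\varphi(t)\sim ct^q$ as $t\to+0$, with $c\ne0$ and $q\in\mathbb Q$.

**(B)** (Łojasiewicz inequality, [BCR, §2.6].) Let $\varphi,\psi$ be continuous semialgebraic functions on a compact semialgebraic set, and let $\varphi=0$ wherever $\psi=0$. Then $|\varphi|\le C|\psi|^\alpha$ for some $\alpha>0$.

### 1.2. The family $H(t,\theta)$

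Let $H(t,\theta)$ be a Hermitian $(n\times n)$-matrix, real-analytic near $[0,t_0]\times\mathbb S^{d-1}$, with $H\ge c_*>0$. In this chapter $S(\theta)=H(0,\theta)$ and $N(\theta)=\partial_tH(0,\theta)$, and $N_0$ is defined from them as in §0.1. Put
$$\omega(t)=\max_{\theta,j}|\lambda_j(H(t,\theta))-\lambda_j(S(\theta))|.$$
This function is definable, and $\omega(t)\le Ct$ by Weyl's inequality. By (A), after decreasing $t_0$, one of two cases occurs:

- $\omega\equiv0$ on $[0,t_0]$. We put $\varkappa=0$.
- $\omega(t)\sim ct^\rho$ with a rational $\rho\ge1$, and $\omega(t)\asymp t^\rho$ on $[0,t_0]$. We put $\varkappa=1/\rho$.

We call $\varkappa$ the index of $H$. The family $H^{1/2}$ satisfies the same assumptions and has the same index.

## §2. Approximation of the unitary group

### 2.1. The main lemma

**Lemma 2.1.** *Let $\rho\ge1$ and $L=\lceil\rho\rceil$. Let $H\in C^L[0,1]$ take values in the Hermitian $(n\times n)$-matrices, and suppose that for all $t$ and $j$*
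$$|H(0)|\le K,\qquad |H^{(L)}(t)|\le K,\qquad |\lambda_j(H(t))-\lambda_j(H(0))|\le Kt^\rho .$$
*Then*
$$|e^{i\sigma H(t)}-e^{i\sigma H(0)}|\le C(n,\rho,K)\,t|\sigma|^{1/\rho},\qquad 0\le t\le1,\quad\sigma\in\mathbb R. \tag{2.1}$$

*Proof.* By Duhamel's formula, the left side of (2.1) is at most $\min\{2,|\sigma||H(t)-H(0)|\}$. Since $\min\{2,y\}\le2y^{1/\rho}$, inequality (2.1) holds at every $t$ for which
$$|H(t)-H(0)|\le C(n,\rho,K)\,t^\rho. \tag{2.2}$$
This settles the case $n=1$. Let $n\ge2$, and assume the lemma in all smaller dimensions.

*Rescaling.* Subtracting a constant scalar matrix, we may assume that $\lambda_1(H(0))=0$ and $\lambda_n(H(0))=\Delta\le2K$. Then $|H(t)|\le\Delta+Kt^\rho$. If $\Delta=0$, then (2.2) holds for all $t$. Otherwise put
$$r=(\Delta/2K)^{1/\rho}\le1,\qquad y_0=1/(2n).$$
For $t\ge y_0r$ we have $\Delta\le2K(t/y_0)^\rho$, and again (2.2) holds. For the remaining $t$, consider
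$$G(y)=\Delta^{-1}H(ry),\qquad 0\le y\le1.$$
Since $r^L\le r^\rho$, we have
$$|\lambda_j(G(y))-\lambda_j(G(0))|\le\tfrac12y^\rho,\qquad |G(y)|\le\tfrac32,\qquad |G^{(L)}(y)|\le\tfrac12.$$
Taylor's formula and the equivalence of norms on polynomials of degree less than $L$ give $\|G\|_{C^L}\le C(L)$.

*Splitting.* The spectrum of $G(0)$ lies in $[0,1]$ and contains both endpoints. Hence $\lambda_{p+1}(G(0))-\lambda_p(G(0))>1/n$ for some $p$. For $y\le y_0$, the midpoint of this gap stays at distance at least $1/(4n)$ from the spectrum of $G(y)$. By the Riesz formula, the spectral projection $P(y)$ for the first $p$ eigenvalues is bounded in $C^L[0,y_0]$ by $C(n,L)$.

Let $U'=[P',P]U$, $U(0)=1$, be Kato's transport equation [K, Ch. II, §4.2]. Its solution is unitary, satisfies $P(y)=U(y)P(0)U(y)^*$, and is bounded in $C^L$ by $C(n,L)$. Thus
$$U^*GU=G_1\oplus G_2$$
with respect to $\operatorname{Ran}P(0)\oplus\operatorname{Ker}P(0)$. The eigenvalues of $G_1$ are the first $p$ eigenvalues of $G$, and those of $G_2$ are the others. So $G_1(y_0\,\cdot)$ and $G_2(y_0\,\cdot)$ satisfy the hypotheses of the lemma with a constant depending only on $n$ and $\rho$.

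The induction hypothesis and the bound $|U(y)-1|\le Cy$ give
$$|e^{i\sigma G(y)}-e^{i\sigma G(0)}|\le Cy(1+|\sigma|^{1/\rho}),\qquad y\le y_0 .$$
For $|\sigma|\le1$, Duhamel's formula gives the bound $Cy|\sigma|$. Hence the left side is at most $Cy|\sigma|^{1/\rho}$ for all $\sigma$. Now replace $\sigma$ by $\sigma\Delta$ and $y$ by $t/r$. Since $\Delta^{1/\rho}/r=(2K)^{1/\rho}$, we obtain (2.1) for $t\le y_0r$. $\square$

### 2.2. The estimate in terms of the index

**Theorem 2.2.** *Let $H(t,\theta)$ be as in §1.2, and let $\varkappa\le a\le1$. Then*
$$|e^{i\sigma H(t,\theta)}-e^{i\sigma S(\theta)}|\le C_a\,t|\sigma|^a,\qquad 0\le t\le t_0,\quad\sigma\ne0. \tag{2.3}$$
*Moreover, if $H(t,\theta)u=\lambda u$ and $S(\theta)v=\mu v$, where $|u|=|v|=1$ and $\lambda\ne\mu$, then*
$$|\langle v,u\rangle|\le C_a\,t|\lambda-\mu|^{-a}. \tag{2.4}$$

*Proof.* Let $a>0$. Then (2.3) is Lemma 2.1 with $\rho=1/a$, applied to $H(t_0\,\cdot,\theta)$. The constant $K$ can be chosen independent of $\theta$. Next,
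$$\langle(e^{i\sigma H(t,\theta)}-e^{i\sigma S(\theta)})v,u\rangle=(e^{i\sigma\lambda}-e^{i\sigma\mu})\langle v,u\rangle. \tag{2.5}$$
Taking $\sigma=\pi/|\lambda-\mu|$ gives (2.4).

Now let $a=\varkappa=0$. Let $\varphi(\delta)$ be the supremum of $|\langle v,u\rangle|/t$ over all $t\in(0,t_0]$, all $\theta$, and all pairs $u,v$ as above with $|\lambda-\mu|\ge\delta$. We set $\sup\emptyset=0$. This function is definable and nonincreasing. By the first part, $\varphi(\delta)\le C_{a'}\delta^{-a'}$ for every $a'\in(0,1]$. So the exponent in (A) cannot be negative, and $\varphi$ is bounded. This is (2.4) with $a=0$.

By (2.5), the matrix of $e^{i\sigma H}-e^{i\sigma S}$ with respect to the two orthonormal eigenbases now has entries $O(t)$. This gives (2.3). $\square$

## §3. Sharpness of the results of §2

Put $h=H^{1/2}$. For $k=t\theta$ and $T\in\mathbb R$, define
$$\begin{aligned}\Delta_1(k,T)&=\cos(Tt\,h(t,\theta))-\cos(Tt\,h(0,\theta)),\\ \Delta_2(k,T)=\Delta_3(k,T)&=\sin(Tt\,h(t,\theta))-\sin(Tt\,h(0,\theta)).\end{aligned}$$
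Theorem 2.2, applied to $h$, gives
$$|\Delta_l(k,T)|\le Ct(1+|T|t)^\varkappa. \tag{3.1}$$

**Theorem 3.1.** *Let $\varkappa>0$ and $l\in\{1,2,3\}$. For every sufficiently large $|T|$ there is a point $k$ such that*
$$0<|k|\le C|T|^{-\varkappa/(1+\varkappa)},\qquad|\Delta_l(k,T)|\ge c .$$

*Proof.* We may assume $T>0$. Put $\rho=1/\varkappa$.

*Choice of eigenvectors.* Let $0<t\le t_0$. Write $\lambda_p,u_p$ for the ordered eigenvalues and orthonormal eigenvectors of $h(t,\theta)$, and $\mu_q,v_q$ for those of $h(0,\theta)$. Choose $\theta$ and $j$ with $|\lambda_j-\mu_j|\ge c_1t^\rho$. Suppose that $\lambda_j>\mu_j$; the other case is symmetric.

The spans of $u_j,\dots,u_n$ and of $v_1,\dots,v_j$ have a common unit vector. Therefore $|\langle v_q,u_p\rangle|\ge1/n$ for some $p\ge j\ge q$. Denote this pair by $u,v$ and its eigenvalues by $\lambda,\mu$. The ordering bounds $|\lambda-\mu|$ from below, and (2.4) for $h$ bounds it from above:
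$$c_1t^\rho\le|\lambda-\mu|\le C_1t^\rho .$$

*Choice of the phase.* Fix $t$ by the equation $C_1Tt^{\rho+1}=1$. As $T\to\infty$, we have $t\to0$ and $Tt\to\infty$. For large $T$, the interval $I=[Tt,\,Tt+\pi c_*^{-1/2}]$ lies in $[Tt,2Tt]$. Hence
$$\frac{c_1}{2C_1}\le\frac{\sigma|\lambda-\mu|}2\le1,\qquad\sigma\in I .$$
Since $\lambda+\mu\ge2c_*^{1/2}$, there is $\sigma\in I$ with $|\sin(\sigma(\lambda+\mu)/2)|=1$. For this $\sigma$,
$$|\cos\sigma h(t,\theta)-\cos\sigma h(0,\theta)|\ge\frac1n|\cos\sigma\lambda-\cos\sigma\mu|\ge\frac2n\sin\frac{c_1}{2C_1}.$$

*Return to the given time.* Put $t'=\sigma/T\in[t,2t]$. Then $t'-t\le C/T$, so $\sigma|h(t',\theta)-h(t,\theta)|\le Ct$. Replacing $h(t,\theta)$ by $h(t',\theta)$ therefore changes the last estimate by $O(t)$. This proves the claim for $l=1$, with $k=t'\theta$.

For $l=2,3$, choose $\sigma\in I$ with $|\cos(\sigma(\lambda+\mu)/2)|=1$ instead. $\square$

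## §4. The index in terms of $S$ and $N$

Let $1/2\le a<1$.

**Condition 4.1 (with exponent $a$).** *There is a constant $C_0$ such that*
$$|\langle N(\theta)u,v\rangle|\le C_0|\gamma-\gamma'|^{1-a}$$
*whenever $\theta\in\mathbb S^{d-1}$, $S(\theta)u=\gamma u$, $S(\theta)v=\gamma'v$ and $|u|=|v|=1$.*

**Theorem 4.2.** $1^\circ$. *For $1/2\le a<1$, we have $\varkappa\le a$ if and only if Condition 4.1 holds with exponent $a$.*

$2^\circ$. *We have $\varkappa<1$ if and only if $N_0\equiv0$.*

*Proof.* Let $\varkappa\le a$. Divide (2.3) by $t$ and let $t\to0$. By Duhamel's formula,
$$|\langle N(\theta)u,v\rangle|\,\Bigl|\int_0^\sigma e^{iy(\gamma-\gamma')}dy\Bigr|\le C\sigma^a,\qquad\sigma>0 .$$
If $\gamma\ne\gamma'$, take $\sigma=\pi/|\gamma-\gamma'|$. If $\gamma=\gamma'$, let $\sigma\to\infty$. This gives Condition 4.1.

Conversely, assume Condition 4.1. Fix $\theta$ and $t>0$, and put $\delta=(4nC_0t)^{1/a}$. Let $z\in\mathbb R$ be such that $d_j:=|\lambda_j(S)-z|\ge\delta$ for all $j$, and put $R=((S-z)^2)^{-1/4}$. Since $a\ge1/2$, the entries of $RNR$ in an eigenbasis of $S$ are bounded by
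$$C_0(d_j+d_p)^{1-a}(d_jd_p)^{-1/2}\le2C_0\delta^{-a}.$$
So $|t'RNR|\le1/2$ for $0\le t'\le t$. It follows that
$$R(S+t'N-z)R=\operatorname{sgn}(S-z)+t'RNR$$
is invertible.

Thus the spectrum of $S+t'N$ stays in the $\delta$-neighbourhood of the spectrum of $S$. Each component of this neighbourhood has length at most $2n\delta$. By continuity in $t'$, we get $|\lambda_j(S+tN)-\lambda_j(S)|\le2n\delta$. Since $H=S+tN+O(t^2)$ and $1/a\le2$, it follows that $\omega(t)\le Ct^{1/a}$. This proves $1^\circ$.

If $\varkappa<1$, then Condition 4.1 holds with some exponent, and its case $\gamma=\gamma'$ says that $N_0\equiv0$. Conversely, let $N_0\equiv0$. The tuples $(\theta,u,v,\gamma,\gamma')$ in Condition 4.1 form a compact set, on which $\langle Nu,v\rangle$ vanishes wherever $\gamma-\gamma'$ does. If $S$ and $N$ are polynomial, as in our application, (B) gives Condition 4.1 with some $a<1$. In general, the same conclusion follows from (A), applied to the maximum of $|\langle Nu,v\rangle|$ over $|\gamma-\gamma'|\le\delta$, which tends to zero with $\delta$. Now use $1^\circ$. $\square$

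# Chapter 2. Periodic differential operators

## §5. Reduction to the abstract scheme

### 5.1. The fibres

We recall some standard facts; see [BSu1] or [DSu2, §7]. The Gelfand transform decomposes $\mathcal A$ into the operators
$$\mathcal A(k)=f^*b(D+k)^*g\,b(D+k)f,\qquad k\in\widetilde\Omega,$$
in $L_2(\Omega;\mathbb C^n)$ with periodic boundary conditions. Their eigenvalues are the band functions $E_j(k)$. We have $\mathcal A(k)\ge c_*|k|^2$ and $E_{n+1}(k)\ge c$. For $X(k)=g^{1/2}b(D+k)$,
$$\|X(k)v\|\asymp\|(D+k)v\|,\qquad v\in\widetilde H^1. \tag{5.1}$$
For $k\neq0$, the operator $X(k)f\mathcal A(k)^{-1/2}$ is an isometry. The same facts hold for the fibres $\mathcal A^0(k)$ of $\mathcal A^0$.

Let $\iota:\mathbb C^n\to L_2(\Omega;\mathbb C^n)$ be the embedding of the constants, and let $\widehat P=\iota\iota^*$. Then $\mathcal A^0(k)\iota=\iota S(k)$. The map $W_0=f^{-1}\iota f_0$ is an isometry onto $\operatorname{Ker}\mathcal A(0)$.

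For small $t=|k|$, let $F(k)$ be the spectral projection of $\mathcal A(k)$ for its first $n$ eigenvalues. The threshold expansions of Birman and Suslina, written in the basis $W_0$, read as follows.

**Proposition 5.1** (see [BSu2]; [DSu2, Proposition 1.2, §§5, 11]). *As $t\to0$, in the operator norms,*
$$fF(k)W_0=(1+\Lambda_Qb(k))\iota f_0+O(t^2),\qquad W_0^*F(k)W_0=1+O(t^2),$$
$$W_0^*\mathcal A(k)F(k)W_0=S(k)+N(k)+O(t^4),$$
*where $N(k)$ is the matrix* (0.1).

### 5.2. The matrix family

We have
$$f(\mathcal A(k)-z)^{-1}f^*=\bigl(b(D+k)^*g\,b(D+k)-zQ\bigr)^{-1}.$$
The operator being inverted on the right maps $\widetilde H^1$ to its dual and is a polynomial in $k$. It is invertible for $k=0$ and $z$ on a small circle around zero. By the Riesz formula, $F(k)$ and $\mathcal A(k)F(k)$ are analytic near $k=0$, and $fF(k)$ is analytic as an operator from $L_2$ to $\widetilde H^1$.

For $|k|\le t_0$, with $t_0$ small, put
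$$W(k)=F(k)W_0(W_0^*F(k)W_0)^{-1/2},\qquad M(k)=W(k)^*\mathcal A(k)W(k).$$
Then $W(k)$ is an isometry onto $\operatorname{Ran}F(k)$, and $\mathcal A(k)W(k)=W(k)M(k)$. The matrix $M(k)$ is analytic, with eigenvalues $E_1(k),\dots,E_n(k)$. By Proposition 5.1,
$$M(k)=S(k)+N(k)+O(t^4),\qquad fW(k)=(1+\Lambda_Qb(k))\iota f_0+O(t^2). \tag{5.2}$$
By analyticity, the last remainder is also $O(t^2)$ as a map into $\widetilde H^1$.

Hence $H(t,\theta)=t^{-2}M(t\theta)$ satisfies the assumptions of §1.2, with the matrices $S$ and $N$ of §0.1. The function (0.4) equals $t^2\omega(t)$. So the index of $\mathcal A$ is well defined and rational, and it equals the index of $H$.

## §6. Approximation of the functions of $\mathcal A(k)$

The fibres of $\mathcal G_{l,1}(T)$ are
$$\begin{aligned}
G_1(k,T)&=f\cos(T\mathcal A(k)^{1/2})f^{-1}-f_0\cos(T\mathcal A^0(k)^{1/2})f_0^{-1},\\
G_2(k,T)&=f\mathsf s_T(\mathcal A(k))f^*-f_0\mathsf s_T(\mathcal A^0(k))f_0,\\
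G_3(k,T)&=f\mathsf s_T(\mathcal A(k))f^{-1}-(I+\Lambda b(k)\widehat P)f_0\mathsf s_T(\mathcal A^0(k))f_0^{-1}.
\end{aligned}$$
Put $Y_1=G_1$, $Y_2=G_2|D+k|$ and $Y_3=(D+k)G_3$.

**Proposition 6.1.** *Let $T\in\mathbb R$ and $l\in\{1,2,3\}$.*

$1^\circ$. *For $0\ne k\in\widetilde\Omega$ we have $\|Y_l(k,T)\|\le C$.*

$2^\circ$. *For $0<t=|k|\le t_0$ we have*
$$c|\Delta_l(k,T)|-Ct\le\|Y_l(k,T)\widehat P\|\le C|\Delta_l(k,T)|+Ct .$$

*Proof.* By (5.1), the operator $(D+k)f\mathcal A(k)^{-1/2}$ is uniformly bounded, and so is its analogue for $\mathcal A^0$. Also, $G_2$ is selfadjoint, $\Lambda\in\widetilde H^1$, and $|b(k)f_0S(k)^{-1/2}|\le C$. These facts give $1^\circ$.

We turn to $2^\circ$. All remainders below are uniform in $T$, and $S$ stands for $S(k)$. By (5.2) and the smoothness of $H^{\pm1/2}$,
$$f^{-1}\iota=Wf_0^{-1}+O(t),\qquad fW=\iota f_0+O(t),$$
$$M^{1/2}=S^{1/2}+O(t^2),\qquad M^{-1/2}=S^{-1/2}+O(1).$$
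The first two relations give
$$G_1\iota=\iota f_0\Delta_1f_0^{-1}+O(t),$$
which proves the case $l=1$.

Since $E_{n+1}(k)\ge c$, we have $f\mathsf s_T(\mathcal A(k))f^*=fW\mathsf s_T(M)(fW)^*+O(1)$. Therefore
$$G_2=\iota f_0S^{-1/2}\Delta_2f_0\iota^*+O(1).$$
Now $|D+k|\widehat P=t\widehat P$, and $tS^{-1/2}$ is bounded together with its inverse. This proves the case $l=2$.

For $l=3$, note that $V=X(k)fWM^{-1/2}$ is an isometry. Since $\|X(k)f\mathsf s_T(\mathcal A(k))\|\le1$,
$$X(k)f\mathsf s_T(\mathcal A(k))f^{-1}\iota=V\sin(TM^{1/2})f_0^{-1}+O(t).$$
The matrix $\Lambda_Q-\Lambda$ is constant, and $X(k)\iota=O(t)$. So (5.2) in the $\widetilde H^1$-norm gives
$$X(k)(1+\Lambda b(k))\iota f_0=X(k)fW+O(t^2)=VS^{1/2}+O(t^2).$$
Multiply this by $\mathsf s_T(S)f_0^{-1}=O(t^{-1})$ and subtract it from the previous relation. We get
$$X(k)G_3\iota=V\Delta_3f_0^{-1}+O(t).$$
It remains to use (5.1). $\square$

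# Chapter 3. Homogenization of hyperbolic systems

## §7. The exact order of the error

### 7.1. Estimates from above

The dilation $u(x)\mapsto\varepsilon^{d/2}u(\varepsilon x)$ transforms $\mathcal A_\varepsilon$ into $\varepsilon^{-2}\mathcal A$ and $D$ into $\varepsilon^{-1}D$. Combining it with the Gelfand transform, we obtain
$$\mathcal E_l(s;\varepsilon,\tau)=\operatorname*{ess\,sup}_{k\in\widetilde\Omega}\bigl\|Y_l(k,\tau/\varepsilon)\,w_l(|D+k|/\varepsilon)\bigr\|, \tag{7.1}$$
where
$$w_1(r)=w_3(r)=(1+r^2)^{-s/2},\qquad w_2(r)=r^{-1}(1+r^2)^{(1-s)/2}.$$
For $s\ge0$ these weights satisfy
$$w_l(r)\ge(1+r^2)^{-s/2},\qquad w_l(r)\le2r^{-1}\ \ (r\le1),\qquad w_l(r)\le2r^{-s}\ \ (r\ge1). \tag{7.2}$$

**Theorem 7.1.** *Let $\mathcal A$ be any operator of §0.1, and let $\varkappa$ be its index. Put $\eta=(1+|\tau|)^\varkappa\varepsilon$. Then for $l=1,2,3$, $\tau\in\mathbb R$ and $0<\varepsilon\le1$,*
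$$\mathcal E_l(s)\le C\bigl(\eta+\eta^{s/(1+\varkappa)}\bigr),\qquad0\le s\le1+\varkappa .$$
*In particular, $\mathcal E_l(1+\varkappa)\le C(1+|\tau|)^\varkappa\varepsilon$.*

*Proof.* We have $|D+k|\ge c$ on the range of $I-\widehat P$. If $|k|>t_0$, this holds on the whole space. By Proposition 6.1($1^\circ$) and (7.2), these parts contribute to (7.1) at most $C\varepsilon^s\le C\eta^{s/(1+\varkappa)}$.

Let $0<|k|\le t_0$ and $r=|k|/\varepsilon$. It remains to estimate $\|Y_l\widehat P\|\,w_l(r)$. By Proposition 6.1 and (3.1),
$$\|Y_l(k,\tau/\varepsilon)\widehat P\|\le C\min\{1,\ \varepsilon r(1+|\tau|r)^\varkappa\}.$$
For $r\le1$ this is at most $C\eta r$. For $r\ge1$ it is at most
$$C\min\{1,\eta r^{1+\varkappa}\}\le C\eta^{s/(1+\varkappa)}r^s.$$
Now apply (7.2). $\square$

**Remark 7.2.** If $f=1$, then $\|\mathcal G_{3,\varepsilon}-\mathcal G_{2,\varepsilon}\|_{L_2\to L_2}\le C\varepsilon$, because $\Lambda b(k)\widehat P\,\mathsf s_T(\mathcal A^0(k))$ is uniformly bounded. In this case we therefore have the estimate in the full $H^1$-norm:
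$$\|\mathcal G_{3,\varepsilon}(\tau)\|_{H^{1+\varkappa}\to H^1}\le C(1+|\tau|)^\varkappa\varepsilon.$$
For general $f$ we estimate only the gradient of $\mathcal G_{3,\varepsilon}$.

### 7.2. Sharpness with respect to the norm and to time

**Theorem 7.3.** *Let $\varkappa>0$, $s\ge0$ and $l\in\{1,2,3\}$. There are $c,T_0>0$ such that*
$$\mathcal E_l(s)\ge c\min\{1,\varepsilon|\tau|^\varkappa\}^{s/(1+\varkappa)}\qquad\text{whenever }|\tau|\ge T_0\varepsilon .$$

*Proof.* Put $T=\tau/\varepsilon$, and take the point given by Theorem 3.1. The matrix $\Delta_l$ is continuous in $k$. So for large $T_0$, Proposition 6.1($2^\circ$) gives $\|Y_l(k,T)\widehat P\|\ge c$ in a neighbourhood of that point. In a small such neighbourhood,
$$|k|/\varepsilon\le C\varepsilon^{-1}|T|^{-\varkappa/(1+\varkappa)}=C(\varepsilon|\tau|^\varkappa)^{-1/(1+\varkappa)}.$$
Apply (7.1) and the first inequality in (7.2). $\square$

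**Corollary 7.4.** *Let $\varkappa>0$, $s\ge0$ and $l\in\{1,2,3\}$.*

$1^\circ$. *For a fixed $\tau\ne0$, we have $\mathcal E_l(s)=O(\varepsilon)$ if and only if $s\ge1+\varkappa$.*

$2^\circ$. *If $\mathcal E_l(s)\le C(\tau)\varepsilon$ for all $\tau$ and all $\varepsilon\le\varepsilon_0$, then $C(\tau)\ge c|\tau|^\varkappa$ for large $|\tau|$.*

$3^\circ$. *Let $s>0$, $\tau=\tau(\varepsilon)$ and $\varepsilon\to0$. Then $\mathcal E_l(s)\to0$ if and only if $\tau=o(\varepsilon^{-1/\varkappa})$.*

*Proof.* Combine Theorems 7.1 and 7.3, noting that $\mathcal E_l(s)$ is nonincreasing in $s$. For $2^\circ$, take $\varepsilon=|\tau|^{-\varkappa}$. $\square$

**Remark 7.5.** For $\varkappa=0$, Theorem 7.1 is uniform in time. For the cosine, the value $s=1$ cannot be lowered unless the error vanishes identically.

Indeed, suppose that $\mathcal E_1(s)=O(\varepsilon)$ for some $0\le s<1$ and $\tau\ne0$. By scaling, $\|\mathcal G_{1,1}(T)u\|\le C|T|^{s-1}\|u\|_{H^s}$ for large $|T|$. Let $\widetilde u$ be the Gelfand transform of $u$. The function $T\mapsto G_1(k,T)\widetilde u(k)$ is almost periodic. By dominated convergence, its mean square is zero for almost every $k$. Hence it vanishes, and $\mathcal G_{1,\varepsilon}\equiv0$.

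### 7.3. A necessary and sufficient condition for improvement

**Theorem 7.6.** *Let $1/2\le a<1$. The following statements are equivalent.*

$1^\circ$. *The estimate $\mathcal E_l(1+a)\le C(1+|\tau|)^a\varepsilon$ holds for $l=1,2,3$, $\tau\in\mathbb R$ and $0<\varepsilon\le1$.*

$2^\circ$. *We have $\mathcal E_l(1+a)=O(\varepsilon)$ for some $l$ and some $\tau\ne0$.*

$3^\circ$. *The matrices $S$ and $N$ of §0.1 satisfy Condition 4.1 with exponent $a$.*

*These statements hold for some $a<1$ if and only if $N_0\equiv0$.*

*Proof.* By Theorem 7.1, Corollary 7.4 and Theorem 4.2($1^\circ$), each statement is equivalent to $\varkappa\le a$. The last assertion is Theorem 4.2($2^\circ$). $\square$

Statement $3^\circ$ involves only the solution of the first cell problem. Under the assumptions of [DSu2], the number $\langle Nu,v\rangle$ vanishes whenever $|\gamma-\gamma'|$ is small enough. So $3^\circ$ holds with $a=1/2$, and we recover (0.3).

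### 7.4. The Cauchy problem

Let $u_\varepsilon$ solve
$$Q^\varepsilon\partial_\tau^2u_\varepsilon=-b(D)^*g^\varepsilon b(D)u_\varepsilon+\mathbf F,\qquad u_\varepsilon(0)=\phi,\qquad Q^\varepsilon\partial_\tau u_\varepsilon(0)=\psi .$$
Let $u_0$ solve the same problem with $\overline Q$ and $g^0$ in place of $Q^\varepsilon$ and $g^\varepsilon$. Then
$$u_\varepsilon(\tau)-u_0(\tau)=\mathcal G_{1,\varepsilon}(\tau)\phi+\mathcal G_{2,\varepsilon}(\tau)\psi+\int_0^\tau\mathcal G_{2,\varepsilon}(\tau-\tau')\mathbf F(\tau')\,d\tau' .$$
Theorem 7.1 gives
$$\|u_\varepsilon(\tau)-u_0(\tau)\|_{L_2}\le C(1+|\tau|)^\varkappa\varepsilon\bigl(\|\phi\|_{H^{1+\varkappa}}+\|\psi\|_{H^\varkappa}+\|\mathbf F\|_{L_1((0,\tau);H^\varkappa)}\bigr).$$

## §8. Applications: acoustics and plane elasticity

### 8.1. The acoustics equation

Let $n=1$ and $b(D)=D$, and let $g$ be real and symmetric. For $\theta\in\mathbb S^{d-1}$, let $\chi_\theta$ be a real periodic solution of $\operatorname{div}g(\nabla\chi_\theta+\theta)=0$. Put
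$$\xi_\theta=\nabla\chi_\theta+\theta,\qquad e_\theta=\langle g\xi_\theta,\xi_\theta\rangle-S(\theta)Q\in L_1(\Omega).$$
By the definition of $g^0$, we have $\overline{e_\theta}=0$.

For $Q=1$, the fourth-order coefficient of $E_1$ is known to be nonpositive [COV]. In [DSu2, §17] it is expected to be nonzero as a rule. The next result describes the exceptions and shows that no intermediate behaviour is possible.

**Proposition 8.1.** *If $e_\theta=0$ almost everywhere for every $\theta$, then $\varkappa=0$. Otherwise $\varkappa=1/2$.*

*Proof.* The function $E_1(k)$ is analytic near zero. It is even because the coefficients are real. Hence $\varkappa\le1/2$.

The number $E_1(t\theta)$ is the lowest eigenvalue of the form $\int_\Omega\langle g(D+t\theta)u,(D+t\theta)u\rangle$ in $L_2(\Omega)$ with weight $Q$. For $v\in\widetilde H^1\cap L_\infty$,
$$(D+t\theta)(e^{it\chi_\theta}v)=e^{it\chi_\theta}(Dv+t\xi_\theta v). \tag{8.1}$$
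Take $u=e^{it\chi_\theta}(1-t^2\psi)$, where $\psi$ is real, smooth and periodic. The cross terms cancel, and we obtain
$$\int_\Omega\bigl(\langle g(D+t\theta)u,(D+t\theta)u\rangle-t^2S(\theta)Q|u|^2\bigr)=t^4\int_\Omega\bigl(\langle g\nabla\psi,\nabla\psi\rangle-2e_\theta\psi\bigr)+O(t^6).$$
If $e_\theta\ne0$, choose $\psi$ with $\int e_\theta\psi>0$ and multiply it by a small positive number. The coefficient of $t^4$ is then negative. Hence $E_1(t\theta)\le t^2S(\theta)-ct^4$ for small $t$, and $\varkappa=1/2$.

Suppose now that $e_\theta=0$, and put $u=e^{it\chi_\theta}$. Write a smooth periodic test function as $\varphi=e^{it\chi_\theta}v$. By (8.1) and the cell equation,
$$\int_\Omega\langle g(D+t\theta)u,(D+t\theta)\varphi\rangle=\int_\Omega\langle tg\xi_\theta,Dv+t\xi_\theta v\rangle=t^2S(\theta)\int_\Omega\langle Qu,\varphi\rangle .$$
So $t^2S(\theta)$ is an eigenvalue, and for small $t$ it must be $E_1(t\theta)$. If this holds for all $\theta$, then $\varkappa=0$. $\square$

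For $d=1$, the exceptional case means that $gQ$ is constant.

### 8.2. Systems of two equations in the plane

**Proposition 8.2.** *Let $n=d=2$. Then* (0.3) *holds if and only if $N_0\equiv0$.*

*Proof.* By Theorem 7.6, it suffices to derive Condition 4.1 with $a=1/2$ from $N_0\equiv0$. Let $S^\circ$ be the traceless part of $S$. The gap between the eigenvalues of $S(\theta)$ is $2|S^\circ(\theta)|$. At each zero of $S^\circ$ we have $N=N_0=0$. This settles the case $S^\circ\equiv0$.

Otherwise, the real or imaginary part of some entry of $S^\circ$ is a nonzero quadratic form in two variables. Such a form has finitely many zeros on the circle, each of order at most two. Near each zero $\theta_0$ of $S^\circ$ we therefore have
$$|N(\theta)|\le C|\theta-\theta_0|\le C|S^\circ(\theta)|^{1/2}.$$
Away from these zeros the gap is bounded below. Finally, $\langle Nu,v\rangle=0$ when $\gamma=\gamma'$, because $N_0\equiv0$. $\square$

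This applies to the system of plane elasticity with arbitrary periodic anisotropy and density.

## §9. Examples: layered systems

In this section $f=1$ and $b(D)u=(D_1u,\dots,D_du)$. We specify $g$ by its quadratic form.

### 9.1. A system with $N_0\equiv0$ for which (0.3) fails

**Proposition 9.1.** *For $d=3$ and $n=2$, there is an operator with smooth real coefficients such that $N_0\equiv0$ and $\varkappa=3/4$.*

*Proof.* Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $\Gamma=2\pi\mathbb Z^3$. Put $q_1(k)=k_1k_3-k_2^2$, $q_2(k)=k_1^2$ and $q=(q_1,q_2)$. For small $\beta>0$, define real symmetric matrices $B_{jl}=B_{lj}$ by
$$\sum_{j,l}B_{jl}k_jk_l=|k|^2+\beta\bigl(q_1(k)\sigma_3+q_2(k)\sigma_1\bigr). \tag{9.1}$$
Put $\mathsf D_1=D_1+\cos x_1\,\sigma_3D_2$, $\mathsf D_2=D_2$ and $\mathsf D_3=D_3$. Consider the form
$$\int\Bigl(\sum_{j,l}\langle B_{jl}\mathsf D_lu,\mathsf D_ju\rangle+\beta\sin x_1\,\langle\sigma_1D_3u,D_3u\rangle\Bigr)dx .$$
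Its matrix $g(x_1)$ is real and smooth. It is positive definite for small $\beta$.

For $v\in\mathbb C^2$ put $w=-ik_2\sin x_1\,\sigma_3v$. The field $e_j=D_jw+k_jv$ satisfies
$$e_1+\cos x_1\,\sigma_3e_2=k_1v,\qquad e_2=k_2v,\qquad e_3=k_3v .$$
So the first component of the flux $ge$ is constant, and the other components depend only on $x_1$. Hence $w=\Lambda b(k)v$. Averaging the energy shows that $S(k)$ is the matrix (9.1).

By (0.1), $\langle N(k)v,v\rangle$ is the mean of $2\operatorname{Re}\langle ge,b(k)w\rangle$. The terms containing $B_{jl}$ are multiples of $\sin x_1$ or of $\sin x_1\cos x_1$, so they have mean zero. The remaining term gives
$$N(k)=i\beta k_2k_3^2\,\sigma_3\sigma_1=-\beta k_2k_3^2\,\sigma_2 .$$

The eigenvalues of $S(\theta)$ are $1\pm\beta|q(\theta)|$. If $q(\theta)\ne0$, then $\sigma_2$ interchanges the two eigenlines. If $q(\theta)=0$, then $\theta_2=0$ and $N(\theta)=0$. Thus $N_0\equiv0$, and Condition 4.1 reads
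$$|\theta_2|\theta_3^2\le C|q(\theta)|^{1-a}.$$
It holds for $a=3/4$, since $\theta_2^4\le2q_1^2+2q_2\le C|q|$ on the sphere. It fails for $a<3/4$, since $|q(k)|=y^4$ at $k=(y^2,y,1)$. By Theorem 4.2, $\varkappa=3/4$. $\square$

If we take $q=(k_1k_3,k_2k_3)$ in the same construction, Condition 4.1 holds with $a=1/2$. Then (0.3) is valid although coupled branches meet, a case not covered by [DSu2].

### 9.2. All rational indices occur

**Theorem 9.2.** *Let $\varkappa\in[0,1]$ be rational. For $d=4$ and a suitable $n$, there is an operator of index $\varkappa$ whose matrix $g$ is real, piecewise constant, and depends on one coordinate only.*

The proof prescribes the monodromy across one period. For this we use iterated group commutators, as in the classical proof of the Chow–Rashevskii theorem. In the next lemma, a bar means complex conjugation.

**Lemma 9.3.** *Let $n\ge2$. Let $V(z)\in SU(n)$ be analytic near $0\in\mathbb R^3$, with $V(0)=1$ and $\overline{V(z)}=V(-z)$. For every $R$, there are real symmetric traceless matrices $B^{(1)}(z),\dots,B^{(J)}(z)$, linear in $z$, such that*
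$$e^{-iB^{(J)}(z)}\cdots e^{-iB^{(1)}(z)}=V(z)+O(|z|^R).$$

*Proof.* Products of this form constitute a group $\mathfrak G$. Each of its elements has the properties assumed of $V$.

For odd $j$, let $\mathfrak g_j$ be $i$ times the space of real symmetric traceless matrices. For even $j$, let $\mathfrak g_j$ be the space of real antisymmetric matrices. The commutation relations of the Pauli matrices, applied in each coordinate plane, show that $[\mathfrak g_1,\mathfrak g_j]$ spans $\mathfrak g_{j+1}$.

We claim that for every homogeneous polynomial $Z_j(z)$ of degree $j$ with coefficients in $\mathfrak g_j$, the group $\mathfrak G$ contains an element $1+Z_j+O(|z|^{j+1})$. For $j=1$, take $e^{Z_1}$. The group commutator of elements with leading terms $Z_1$ and $Z_j$ equals $1+[Z_1,Z_j]+O(|z|^{j+2})$. Leading terms of equal degree add under multiplication. The claim follows by induction.

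Suppose that $U\in\mathfrak G$ satisfies $U^{-1}V=1+Z_j+O(|z|^{j+1})$, with $Z_j$ homogeneous of degree $j$. Unitarity, the determinant condition and the conjugation symmetry force the coefficients of $Z_j$ to lie in $\mathfrak g_j$. By the claim, we can correct $U$ so as to remove $Z_j$. Start with $U=1$ and repeat this finitely many times. $\square$

*Proof of Theorem 9.2.* Constant coefficients give $\varkappa=0$. Suppose first that $\rho=1/\varkappa>1$. Choose an integer $r\ge1$ with $r<\rho\le2r$, and write
$$\alpha=1-r/\rho=p/q\in(0,1/2],\qquad p,q\in\mathbb N .$$

*Step 1: a linear pencil.* Let $z=(z_0,z_1,z_2)\in\mathbb R^3$. For $w=(w_0,\dots,w_{q-1})$, put $w_q=0$ and define
$$\mathcal K(z)w=(z_0w_1-z_1w_0,\ \dots,\ z_0w_q-z_1w_{q-1},\ z_0w_p-z_2w_0)\in\mathbb C^{q+1}.$$
Let $\ell(z)$ be the smallest singular value of $\mathcal K(z)$. We claim that
$$|z_0z_2|\le C\ell(z)^\alpha,\qquad|z|=1. \tag{9.2}$$

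Let $z_0\ne0$, and take a unit vector $w$ with $|\mathcal K(z)w|=\ell$. If $|z_1|\ge|z_0|$, then $|w_j|\le|w_{j+1}|+\ell/|z_1|$ for all $j<q$. Hence $|z_0|\le|z_1|\le C\ell$, and (9.2) follows.

If $|z_1|<|z_0|$, put $y=z_1/z_0$ and $\delta=\ell/|z_0|$. Then $|w_j-y^jw_0|\le j\delta$ for $j\le q$. If $\delta$ exceeds a small fixed constant, we again have $|z_0|\le C\ell$. Otherwise $|w_0|\ge c$. Then $|y|^q\le C\delta$, so $|w_p|\le C\delta^\alpha$. The last component of $\mathcal K(z)w$ gives
$$|z_2|\le C(|z_0|\delta^\alpha+\ell)\le C\ell^\alpha.$$
This proves (9.2).

*Step 2: a perturbation of the pencil.* Put
$$\varphi(z)=(iz_0)^rz_2,\qquad \widetilde{\mathcal K}(z)=\begin{pmatrix}\mathcal K(z)\\ \varphi(z)1_q\end{pmatrix},\qquad \mathcal H(z)=\begin{pmatrix}0&\widetilde{\mathcal K}(z)^*\\ \widetilde{\mathcal K}(z)&0\end{pmatrix}.$$
The matrix $\mathcal H(z)$ has size $n=3q+1$. It is Hermitian and traceless, and its complex conjugate is $-\mathcal H(-z)$. Its eigenvalues are $0$ and $\pm(\ell_j^2+|\varphi|^2)^{1/2}$, where the $\ell_j$ are the singular values of $\mathcal K$. Let $\mathcal H^0(z)$ be the linear part of $\mathcal H(z)$. Then
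$$\mathfrak d(z):=\max_j|\lambda_j(\mathcal H(z))-\lambda_j(\mathcal H^0(z))|=(\ell(z)^2+|\varphi(z)|^2)^{1/2}-\ell(z).$$

Let $z=t\vartheta$ with $|\vartheta|=1$, and put $\nu=|\varphi(\vartheta)|$. If $\nu=0$, then $\mathfrak d(z)=0$. Otherwise (9.2) gives
$$\mathfrak d(z)\le Ct\min\{t^r\nu,\ t^{2r}\nu^{2-1/\alpha}\}\le Ct^{1+\rho}. \tag{9.3}$$
Here we used the first entry of the minimum for $\nu\le t^{\alpha\rho}$ and the second for $\nu>t^{\alpha\rho}$.

This order is attained. Take $z=t(1,y,y^p)$ with $y=t^{\rho/q}$ and $t\to+0$. Then $|\varphi(z)|=t^{1+\rho}$, and the test vector $w_j=y^j$ shows that $\ell(z)\le t^{1+\rho}$. On this curve, therefore,
$$\mathfrak d(z)\ge(\sqrt2-1)t^{1+\rho}. \tag{9.4}$$

For $\rho=1$, take $\mathcal K=0$ and $q=r=1$ instead. Then $\mathfrak d(z)=|z_0z_2|$. So $\mathfrak d(z)\le|z|^{1+\rho}$, and (9.4) holds for $z=t(1,0,1)$.

*Step 3: the operator.* Apply Lemma 9.3 to $V=e^{-i\mathcal H}$ with $R>1+\rho$. For small $z$, the resulting product equals $e^{-i\widetilde{\mathcal H}(z)}$, where $\widetilde{\mathcal H}$ is Hermitian and $\widetilde{\mathcal H}=\mathcal H+O(|z|^R)$.

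Let $\Gamma=\mathbb Z^4$, $x=(x_1,x')$ and $k=(\zeta,z)$. Define the $1$-periodic matrix $B(x_1,z)=JB^{(j)}(z)$ for $(j-1)/J<x_1<j/J$. Let $\mathcal A$ be generated by the form
$$\int_{\mathbb R^4}\bigl(|D_1u+B(x_1,D')u|^2+|D'u|^2\bigr)\,dx .$$
Its matrix $g(x_1)$ is real, piecewise constant and positive definite.

Expand in Fourier series in $x'$. For small $k$, the nonzero modes give eigenvalues of $\mathcal A(k)$ that are bounded away from zero. On the zero mode,
$$\mathcal A(k)=(D_1+\zeta+B(x_1,z))^2+|z|^2 .$$
The equation $u'=-iB(x_1,z)u$ has monodromy $e^{-i\widetilde{\mathcal H}(z)}$. So the periodic eigenvalues of $D_1+\zeta+B$ are $\zeta+\lambda_j(\widetilde{\mathcal H}(z))+2\pi\mathbb Z$. Up to their order, the numbers $E_j(k)$, $j\le n$, and $E_j^0(k)=\lim_{t\to+0}t^{-2}E_j(tk)$ are therefore
$$(\zeta+\lambda_j(\widetilde{\mathcal H}(z)))^2+|z|^2\qquad\text{and}\qquad(\zeta+\lambda_j(\mathcal H^0(z)))^2+|z|^2. \tag{9.5}$$

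Sorting two lists does not increase their maximal termwise difference. Hence (9.3) gives
$$|E_j(k)-E_j^0(k)|\le C|k|^{2+\rho}.$$

For the lower bound, take $z$ on the curve where (9.4) holds, and put $\zeta=C_1|z|$. Choose $C_1$ so large that all the numbers $\zeta+\lambda_j$ in (9.5) are at least $|z|$. Both lists are then already ordered. Since $R>1+\rho$, estimate (9.4) gives
$$\max_j|E_j(k)-E_j^0(k)|\ge c|k|^{2+\rho}.$$
Thus the index of $\mathcal A$ is $1/\rho$. $\square$

## References

[ALR] G. Allaire, A. Lamacz, J. Rauch, *Crime pays; homogenized wave equations for long times*, arXiv:1803.09455.

[BG] A. Benoit, A. Gloria, *Long-time homogenization and asymptotic ballistic transport of classical waves*, arXiv:1701.08600.

[BSu1] M. Sh. Birman, T. A. Suslina, *Second order periodic differential operators. Threshold properties and homogenization*, St. Petersburg Math. J. **15** (2004), 639–714.

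[BSu2] M. Sh. Birman, T. A. Suslina, *Homogenization with corrector term for periodic elliptic differential operators*, St. Petersburg Math. J. **17** (2006), 897–973.

[BSu3] M. Sh. Birman, T. A. Suslina, *Operator error estimates in the homogenization problem for nonstationary periodic equations*, St. Petersburg Math. J. **20** (2009), 873–928.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real algebraic geometry*, Springer, 1998.

[COV] C. Conca, R. Orive, M. Vanninathan, *On Burnett coefficients in periodic media*, J. Math. Phys. **47** (2006), 032902.

[DLS] T. Dohnal, A. Lamacz, B. Schweizer, *Bloch-wave homogenization on large time scales and dispersive effective wave equations*, Multiscale Model. Simul. **12** (2014), 488–513.

[DSu1] M. A. Dorodnyi, T. A. Suslina, *Spectral approach to homogenization of hyperbolic equations with periodic coefficients*, J. Differential Equations **264** (2018), 7463–7522.

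[DSu2] M. A. Dorodnyi, T. A. Suslina, *Homogenization of hyperbolic equations with periodic coefficients in $\mathbb R^d$: sharpness of the results*, St. Petersburg Math. J. **32** (2021), 605–703; arXiv:2007.13177.

[DSu3] M. A. Dorodnyi, T. A. Suslina, *Homogenization of hyperbolic equations: operator estimates with correctors taken into account*, Funct. Anal. Appl. **57** (2023), 364–370.

[DSu4] M. A. Dorodnyi, T. A. Suslina, *Operator-theoretic approach to homogenization of hyperbolic equations: operator estimates with correctors taken into account*, Algebra i Analiz **37** (2025), no. 5, 1–178.

[vdD] L. van den Dries, *A generalization of the Tarski–Seidenberg theorem, and some nondefinability results*, Bull. Amer. Math. Soc. **15** (1986), 189–193.

[vdDM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. **84** (1996), 497–540.

[DGR] M. Duerinckx, A. Gloria, M. Ruf, *A spectral ansatz for the long-time homogenization of the wave equation*, arXiv:2303.07684.

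[K] T. Kato, *Perturbation theory for linear operators*, Springer, 1995.

[M] Yu. M. Meshkova, *On operator error estimates for homogenization of hyperbolic systems with periodic coefficients*, J. Spectr. Theory **11** (2021), 587–660.

[PR] A. Parusiński, A. Rainer, *A new proof of Bronshtein's theorem*, J. Hyperbolic Differ. Equ. **12** (2015), 671–688.

[SAL] B. Schweizer, G. Allaire, A. Lamacz, *Homogenization of wave equations and dispersive profiles for ring solutions*, in: Waves 2026 Book of Abstracts, arXiv:2607.19425.
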